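\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convex hypersurfaces of constant curvature]
{Convex Hypersurfaces of Constant Curvature in Hyperbolic Space:
A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan, Spruck and Szapiel on complete
locally strictly convex hypersurfaces with $f(\kappa)=\sigma$ and given
asymptotic boundary, valid for all $\sigma\in(0,1)$. We also show that one
gradient inequality in the original statement holds exactly when the boundary
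is mean convex, and we correct it in the other cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-I}

This paper concerns the asymptotic Plateau problem for convex Weingarten
hypersurfaces in hyperbolic space. We realize $\bfH^{n+1}$ as the half-space
$\{x_{n+1}>0\}$ with the metric $x_{n+1}^{-2}\sum dx_i^2$, so that its ideal
boundary is $\bfR^n\times\{0\}$. Let $\Omega\subset\bfR^n$ be a bounded smooth
domain and let $0<\sigma<1$. The problem asks for a complete hypersurface
$\Sigma$ such that
\begin{equation}
\label{I-plateau}
f(\kappa[\Sigma])=\sigma,\qquad \partial\Sigma=\partial\Omega\times\{0\},
\end{equation}
and which is {\em locally strictly convex}: its vector $\kappa[\Sigma]$ of
hyperbolic principal curvatures lies in the positive cone $K_n^+$. For $n=1$ a
circular arc solves the problem, so we take $n\geq2$.

Throughout, $f\in C^\infty(K_n^+)\cap C^0(\ol{K_n^+})$ is symmetric and
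\begin{gather}
\label{I-f1}
f_i:=\partial f/\partial\lambda_i>0
\;\text{ and $f$ is concave in $K_n^+$},\\
\label{I-f2}
f>0\;\text{ in $K_n^+$},\qquad f=0\;\text{ on $\partial K_n^+$},\\
\label{I-f3}
f(1,\dots,1)=1,\qquad f(t\lambda)=tf(\lambda)\;\text{ for $t>0$}.
\end{gather}
Euler's relation, together with the tangent plane inequalities at
$(1,\dots,1)$ and at $\lambda$, gives
\begin{equation}
\label{I-f4}
\sum f_i\lambda_i=f,\qquad f\leq\frac1n\sum\lambda_i,\qquad \sum f_i\geq1 .
\end{equation}

We obtain $\Sigma$ as the graph of a function $u$, oriented by the upward
normal. Then \eqref{I-plateau} becomes a Dirichlet problem
\begin{equation}
\label{I-dir}
G(D^2u,Du,u)=\sigma\;\text{ in $\Omega$},\qquad
u=0\;\text{ on $\partial\Omega$},
\end{equation}
with $G$ as in Section~\ref{sec-F}. A positive function is {\em admissible} if
its graph is locally strictly convex. Let $\cH$ be the Euclidean mean curvature
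of $\partial\Omega$, equal to $1$ for the unit ball, and put
\[
\Lambda=\max\Big\{0,-\min_{\partial\Omega}\cH\Big\},\qquad
W=\frac{1+\Lambda(1+\diam\Omega)}{\sigma}.
\]

\begin{theorem}
\label{th-main}
Let $0<\sigma<1$ and assume \eqref{I-f1}--\eqref{I-f3}. Then
\eqref{I-plateau} has a complete locally strictly convex solution $\Sigma$ with
\[
0<\kappa_i\leq 3W^2\quad\text{on $\Sigma$}.
\]
It is the graph of an admissible solution
$u\in C^\infty(\Omega)\cap C^1(\ol\Omega)$ of \eqref{I-dir}, for which
$u^2\in C^\infty(\Omega)\cap C^{1,1}(\ol\Omega)$ and
\begin{equation}
\label{I-est}
\begin{aligned}
&\sqrt{1+|Du|^2}\leq W,\quad u|D^2u|\leq C &&\text{in $\Omega$},\\
&\sqrt{1+|Du|^2}=1/\sigma &&\text{on $\partial\Omega$}.
\end{aligned}
\end{equation}
\end{theorem}

For $\sigma^2>\frac18$ this is the main theorem of Guan, Spruck and Szapiel
\cite[Theorem~1.2]{GSS}, with one correction. In \cite{GSS} the gradient bound
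is stated with $1/\sigma$ in place of $W$ for every domain. The two constants
agree when $\cH\geq0$. In all other cases the bound of \cite{GSS} is false:

\begin{proposition}
\label{prop-nec}
If \eqref{I-dir} has an admissible solution
$u\in C^2(\Omega)\cap C^0(\ol\Omega)$ with $\sqrt{1+|Du|^2}\leq1/\sigma$ in
$\Omega$, then $\cH\geq0$ on $\partial\Omega$.
\end{proposition}

The case of Gauss curvature goes back to Rosenberg and Spruck \cite{RS}. Guan
and Spruck \cite{GS11} extended the theorem of \cite{GSS} to all
$\sigma\in(0,1)$. They noted that Lemma~3.4 of \cite{GSS} is incorrect, and
their statement omits the interior bound $1/\sigma$. Starting from that result,
Guan, Spruck and Xiao \cite{GSX} treated rougher domains and dispensed with a
growth condition on $f$, which we do not use either. Other approaches are due
to Xiao \cite{Xiao}, Smith \cite{Smith}, and Hong, Li and Zhang \cite{HLZ}.
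Thus the existence statement is known, and our purpose is to simplify its
proof.

As in \cite{GSS}, we first raise the boundary to a positive height.

\begin{theorem}
\label{th-eps}
Under the hypotheses of Theorem~\ref{th-main}, for all small $\epsilon>0$ the
equation $G=\sigma$ has an admissible solution
$u^\epsilon\in C^\infty(\ol\Omega)$ with $u^\epsilon=\epsilon$ on
$\partial\Omega$ and
\[
\sqrt{1+|Du^\epsilon|^2}\leq W,\qquad
0<\kappa_i[u^\epsilon]<3W^2\quad\text{in $\ol\Omega$}.
\]
\end{theorem}

The most direct earlier proof that we know is that of \cite{GS11}, together
with the parts of \cite{GSS} on which it rests. After the gradient estimate it
needs a barrier construction for second derivatives on the boundary, a
curvature estimate for variable right hand sides, a monotone iteration of
continuity methods, and a second curvature estimate, uniform in $\epsilon$.
Both curvature estimates use the inequality of Andrews \cite{A94} and Gerhardt
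\cite{Ger} and a division of the indices into cases.

Two observations replace these steps. First, in the {\em Euclidean} metric of
$\Sigma$ a short computation bounds $\kappa_{\max}\sqrt{1+|Du|^2}$ at an
interior maximum by an explicit constant. It uses only the sign of the concavity
term and has no cases. Second, since this constant is known in advance, a degree
argument can be confined to the set $\{\kappa_{\max}<3W^2\}$. There the
equation is uniformly elliptic after rescaling, and the boundary estimate
follows by interpolation. The results we quote, beyond textbook facts, are the
Evans--Krylov estimates and the degree for elliptic operators.

The paper is arranged as follows. Section~\ref{sec-F} contains the formulas and
the two quoted results. The first order estimates of Section~\ref{sec-L} are
adapted from Guan and Spruck \cite{GS00,GS10,GS11} and are proved in full.
Sections~\ref{sec-B} and~\ref{sec-G} treat second derivatives on the boundary
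and in the interior. Theorems~\ref{th-eps} and~\ref{th-main} are proved in
Section~\ref{sec-P}. Proposition~\ref{prop-nec}, which plays no part in the
existence proof, is proved in Section~\ref{sec-N}.

\section{Formulas for graphs and elliptic preliminaries}
\label{sec-F}

\subsection{Vertical graphs}
Let $\Sigma$ be the graph of $u>0$. Put $w=\sqrt{1+|Du|^2}$, and let $\nu=1/w$
be the vertical component of the upward Euclidean unit normal. The hyperbolic
and Euclidean principal curvatures $\kappa_i$ and $k_i$ satisfy
\begin{equation}
\label{F-kappa}
\kappa_i=uk_i+\nu .
\end{equation}
With $\gamma=(I+Du\otimes Du)^{-1/2}$, the $\kappa_i$ are therefore the
eigenvalues of
\begin{equation}
\label{F-A}
A[u]=\frac1w\big(I+u\,\gamma D^2u\,\gamma\big)
    =\frac1{2w}\,\gamma D^2\big(u^2+|x|^2\big)\gamma .
\end{equation}
We set $G(D^2u,Du,u)=F(A[u])$, where $F(A)$ is $f$ evaluated at the eigenvalues
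of $A$. On positive definite matrices $F$ is smooth, increasing and concave,
and $F^{ij}:=\partial F/\partial a_{ij}$ equals $f_i\delta_{ij}$ at a diagonal
matrix \cite{CNS3}. The equation $G=\text{const}$ is invariant under the
dilations $u\mapsto u(tx)/t$. If $\phi$ touches $u$ from below at an interior
point, then $A[\phi]\leq A[u]$ there.

We shall deform the curvature to $1$. From now on a {\em solution of}
\eqref{F-eq} means a function $u\in C^4(\ol\Omega)$, admissible on $\ol\Omega$,
such that
\begin{equation}
\label{F-eq}
G(D^2u,Du,u)=s\;\text{ in $\Omega$},\qquad
u=\epsilon\;\text{ on $\partial\Omega$},
\end{equation}
where $\sigma\leq s\leq1$ and $0<\epsilon\leq\sigma/(1+\Lambda)$. Constants $C$
depend only on $f$, $\sigma$ and $\Omega$.

Let $M=3W^2$. By \eqref{I-f2} we can fix $\delta\in(0,1)$ with
$f(\delta,M,\dots,M)<\sigma$. Monotonicity of $f$ and \eqref{F-A} show that,
for a solution of \eqref{F-eq},
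\begin{equation}
\label{F-pinch}
\kappa_{\max}\leq M,\;\; w\leq W\quad\Longrightarrow\quad
\kappa_{\min}>\delta,\;\; u|D^2u|\leq C .
\end{equation}

\subsection{Differentiating the equation}
Let $g$, $h$ and $\nabla$ be the metric, second fundamental form and connection
that $\Sigma$ inherits from $\bfR^{n+1}$. Subscripts on functions and tensors
on $\Sigma$ denote components and covariant derivatives in a $g$-orthonormal
frame $e_1,\dots,e_n$, chosen so that $h_{ij}=k_i\delta_{ij}$ at the point
considered. The tensor $h_{ijl}$ is symmetric, and the Gauss and Weingarten
equations give
\begin{gather}
\label{F-GW}
|\nabla u|^2=1-\nu^2,\quad u_{ij}=\nu h_{ij},\quad \nu_i=-k_iu_i,\quad
\nu_{ii}=-\sum_jh_{iij}u_j-\nu k_i^2,\\
\label{F-comm}
h_{ii11}=h_{11ii}-k_1k_i(k_1-k_i).
\end{gather}
By \eqref{F-kappa}, equation \eqref{F-eq} reads $F(uh_{ij}+\nu g_{ij})=s$. One
differentiation yields
\begin{equation}
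\label{F-once}
u\sum_if_ih_{iij}=u_j\sum_if_i(k_j-k_i).
\end{equation}
Define
\[
T=\sum f_i,\qquad P=\sum f_i\kappa_ik_i,\qquad q=\frac{\nu}{u},
\]
and the elliptic operator
$L\varphi=uF^{ij}\varphi_{ij}-T\,\nabla u\cdot\nabla\varphi$. It obeys
\begin{equation}
\label{F-prod}
L(u\varphi)=uL\varphi+\varphi Lu+2u\sum f_iu_i\varphi_i .
\end{equation}
The next lemma is a Euclidean form of the identities in
\cite[Section~2]{GS11}.

\begin{lemma}
\label{lem-L}
For a solution of \eqref{F-eq},
\begin{gather}
\label{F-Lu}
Lu=s\nu-T\leq0,\qquad L\nu=\sum f_ik_i(1-\nu\kappa_i),\\
\label{F-Lq}
q_i=-\frac{\kappa_iu_i}{u^2},\qquad
Lq=-qP+\frac1{u^2}\Big(s|\nabla u|^2+2\sum f_i\kappa_iu_i^2\Big).
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{I-f4} we have $T\geq1$ and $u\sum f_ik_i=s-T\nu$. Hence
$Lu=\nu(s-T\nu)-T(1-\nu^2)=s\nu-T\leq0$. By \eqref{F-GW} and \eqref{F-once},
\begin{align*}
L\nu&=-\sum_{i,j}u_j^2f_i(k_j-k_i)-u\nu\sum f_ik_i^2+T\sum k_ju_j^2\\
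    &=(1-\nu^2)\sum f_ik_i-u\nu\sum f_ik_i^2=\sum f_ik_i(1-\nu\kappa_i).
\end{align*}
The formula for $q_i$ follows from $\nu_i=-k_iu_i$. Finally
$L\nu=(s-T\nu)/u-\nu P$, so $L\nu-qLu=s|\nabla u|^2/u-\nu P$. Now take
$\varphi=q$ in \eqref{F-prod}.
\end{proof}

\subsection{Two results from elliptic theory}
The first is the Evans--Krylov estimate for concave uniformly elliptic
equations, in the interior and at the boundary, followed by Schauder theory.
See \cite{Evans,Krylov} and \cite[Chapter~17]{GT}, and also \cite{Saf,SS} for
the local boundary estimate. By the {\em jets} of $v$ we mean the values of
$(D^2v,Dv,v)$.

\begin{theorem}
\label{th-EK}
Let $\mathcal K$ be a compact set of admissible jets, $\Omega'$ a dilate of
$\Omega$ by a factor at least $1$, and $B_\rho$ a ball of radius $\rho$.
Suppose that $v\in C^4(\ol{\Omega'}\cap B_\rho)$ solves $G=s$, has its jets in
$\mathcal K$, and is constant on the possibly empty set
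$\partial\Omega'\cap B_\rho$. Then $v$ is smooth, and for each $j$ its $C^j$
norm on $\ol{\Omega'}\cap B_{\rho/2}$ is bounded in terms of $j$, $\rho$,
$\mathcal K$, $f$ and $\Omega$.
\end{theorem}

The second is the homotopy invariance of the degree of Y.~Y.~Li \cite{Li},
combined with the fact that a nondegenerate solution has index $\pm1$. Fix
$\alpha\in(0,1)$ and let
$X_\epsilon=\{u\in C^{4,\alpha}(\ol\Omega):u=\epsilon\text{ on }
\partial\Omega\}$.

\begin{theorem}
\label{th-deg}
Let $\cO\subset X_\epsilon$ be bounded and open. Let $G$ be smooth and elliptic
near a compact set containing the jets of all $u\in\ol\cO$. Suppose that $G=s$
has no solution on $\partial\cO$ for $\sigma\leq s\leq1$, and that $G=1$ has
exactly one solution in $\cO$, at which the linearized Dirichlet problem is
invertible. Then $G=\sigma$ has a solution in $\cO$.
\end{theorem}

\section{Height and gradient estimates}
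\label{sec-L}

\subsection{The angle of the normal}
We combine the two maximum principles of \cite[Section~3]{GS11} with the
boundary argument of \cite[Proposition~4.1]{GS10}. No exterior barrier is then
needed.

\begin{lemma}
\label{lem-grad}
Every solution of \eqref{F-eq} satisfies
\[
\epsilon\leq u\leq\ell:=1+\diam\Omega,\qquad \nu\geq s-\Lambda u,\qquad w\leq W.
\]
\end{lemma}

\begin{proof}
Since $Lu\leq0$, we have $u\geq\epsilon$. For $z\in\Omega$ the function
$u^2+|x-z|^2$ is locally convex by \eqref{F-A}. Its maximum is thus attained on
$\partial\Omega$, and $u(z)\leq\ell$.

Let $\eta=(s-\nu)/u$. By \eqref{F-prod} and \eqref{F-Lu},
\begin{align*}
u^2\Big(L\eta+2\sum f_iu_i\eta_i\Big)
 &=-\sum f_i(\kappa_i-\nu)(1-\nu\kappa_i)-(s-\nu)(s\nu-T)\\
 &=s(1-s\nu)(T-1)+\nu\sum f_i(\kappa_i-s)^2\;\geq\;0 .
\end{align*}
So $\eta$ attains its maximum at a boundary point. Suppose the maximum is
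positive. At that point $\nu<1$, and $e=\nabla u/|\nabla u|$ is the inward
conormal of $\Sigma$. From
\[
0\geq u\nabla_e\eta=(h(e,e)-\eta)|\nabla u|
\]
we get $h(e,e)\leq\eta$. As $u$ is constant on $\partial\Omega$, the trace of
$h$ on $e^\perp$ equals $-(n-1)\cH|Du|/w\leq(n-1)\Lambda$. On the other hand
$n\eta\leq\tr h$ by \eqref{I-f4} and \eqref{F-kappa}. Thus
$n\eta\leq\eta+(n-1)\Lambda$. In every case, $\eta\leq\Lambda$ on $\ol\Omega$.

At an interior minimum of $q$ we have $\nabla u=0$ by \eqref{F-Lq}, so
$q=1/u\geq1/\ell$. On the boundary $q=s/\epsilon-\eta\geq1$. Hence
$q\geq1/\ell$ everywhere, and $sw=1+\eta/q\leq1+\Lambda\ell$.
\end{proof}

\subsection{Comparison with spheres}
Let $d$ be the distance to $\partial\Omega$, and let
$\tau(s)=\sqrt{1-s^2}/s$ be the slope of a Euclidean hyperplane of hyperbolic
curvature $s$. Note that $\tau\in C^{1/2}[\sigma,1]$ and $\tau(1)=0$. As in
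\cite{GS00}, a lower bound comes from spherical caps.

\begin{lemma}
\label{lem-cap}
Let $\epsilon\geq0$ and $\sigma\leq s\leq1$. If
$u\in C^2(\Omega)\cap C^0(\ol\Omega)$ is admissible, solves $G=s$ and satisfies
$u\geq\epsilon$, then
\[
u\geq\epsilon+\tau(s)d-C\big(\sqrt\epsilon\,d+d^2\big).
\]
\end{lemma}

\begin{proof}
Fix $r>0$ such that $\partial\Omega$ has an interior tangent ball of radius $r$
at each point, and let $t=s+\epsilon/r$. If $t\geq1$ or $d\geq r$, the claim
follows from $u\geq\epsilon$. So let $t<1$ and $R=r/\sqrt{1-t^2}$. On a ball
$B_r(z)\subset\Omega$ consider
\[
\phi=\epsilon+\sqrt{R^2-|x-z|^2}-tR,
\]
which equals $\epsilon$ on $\partial B_r(z)$. If $c=\max(\phi-u)$ were
positive, $\phi-c$ would touch $u$ from below at an interior point. By
\eqref{F-kappa} all its hyperbolic curvatures there equal
$t+(c-\epsilon)/R>s$, which is impossible. So $u\geq\phi$.

As a function of $|x-z|\in[0,r]$, $\phi$ has derivative $-\tau(t)$ at $r$, and
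its second derivative is bounded by $1/(\sigma^3r)$. Given $x$ with $d(x)<r$,
take the ball tangent to $\partial\Omega$ at a point nearest to $x$. Then
$|x-z|=r-d$, so $u(x)\geq\epsilon+\tau(t)d-Cd^2$. Finally
$\tau(t)\geq\tau(s)-C\sqrt\epsilon$.
\end{proof}

\begin{lemma}
\label{lem-flat}
Every solution of \eqref{F-eq} satisfies
\begin{equation}
\label{L-flat}
|u-\epsilon-\tau(s)d|\leq C(\epsilon+d)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-cap} gives the lower bound. By Lemma~\ref{lem-grad},
$u\leq\epsilon+Wd$ and $sw\leq1+\Lambda Wu$. Hence
$|Du|\leq\tau(s)+C\sqrt{\epsilon+d}$. Integrate along a shortest segment to
$\partial\Omega$.
\end{proof}

\section{Second derivatives on the boundary}
\label{sec-B}

By \eqref{L-flat}, near a boundary point the graph is almost a hyperplane at
scale $\epsilon$. If its curvature is at most $M$, this closeness passes to
second derivatives. Rescaling near the ideal boundary is familiar from the
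regularity theory of minimal hypersurfaces; see \cite{HL}.

\begin{theorem}
\label{th-bdry}
If $\epsilon$ is small, independently of $s$, then every solution of
\eqref{F-eq} with $\kappa_{\max}\leq M$ in $\Omega$ satisfies
\[
u|D^2u|\leq C\epsilon^{1/6}\quad\text{on $\partial\Omega$}.
\]
\end{theorem}

\begin{proof}
Place the origin at the boundary point in question, with inner normal along the
$x_n$ axis. Let $v(y)=u(\epsilon y)/\epsilon$ and $\Omega'=\Omega/\epsilon$. In
$\Omega'\cap B_1$, Lemma~\ref{lem-grad} and \eqref{F-pinch} give
\[
1\leq v\leq1+W,\qquad |Dv|\leq W,\qquad \delta I\leq A[v]\leq MI .
\]
These conditions define a fixed compact set of admissible jets, so
$|D^3v|\leq C$ in $\Omega'\cap B_{1/2}$ by Theorem~\ref{th-EK}. Since
$d(\epsilon y)=\epsilon y_n+O(\epsilon^2)$, \eqref{L-flat} gives
\[
|v-1-\tau(s)y_n|\leq C\sqrt\epsilon\quad\text{in $\Omega'\cap B_1$}.
\]
Let $t=\epsilon^{1/6}$ and let $\xi$ be a unit vector with $\xi_n\geq\frac12$.
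For small $\epsilon$ the segment from $0$ to $2t\xi$ lies in
$\ol{\Omega'}\cap B_{1/2}$. By Taylor's formula,
\[
t^2|D^2v(0)(\xi,\xi)|\leq|v(2t\xi)-2v(t\xi)+v(0)|+Ct^3\leq Ct^3 .
\]
A quadratic form is controlled by its values on these $\xi$. Hence
$\epsilon|D^2u(0)|=|D^2v(0)|\leq Ct$.
\end{proof}

\section{A maximum principle for second derivatives}
\label{sec-G}

The quotient $\kappa_{\max}/(\nu-a)$ with $a>0$ is used in \cite{GSS,GS11}, and
$\kappa_{\max}/\nu^N$ with $N>1$ in \cite{Lu,Wang}. We use
$\kappa_{\max}/\nu=1+k_{\max}/q$, for which the terms containing $T$ and $P$
cancel exactly. The device of tilting a null vector to first order is taken
from Andrews' maximum principle for tensors \cite{A07}.

\begin{theorem}
\label{th-int}
Let $u$ be a solution of \eqref{F-eq}. If
\[
m=\max_{\ol\Omega}\,(w\kappa_{\max}-1)
\]
is attained at an interior point $x_0$, then $m\leq3|Du(x_0)|^2$.
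\end{theorem}

\begin{proof}
Assume $m>0$. By the definition of $m$, the tensor
\[
S=mq\,g-h
\]
is nonnegative on $\Sigma$. We compute at the point over $x_0$, with
$k_1=k_{\max}=mq$. There $S_{ij}=(k_1-k_i)\delta_{ij}$. Put $b=u_1/u$ and
$E=\sum f_i(k_1-k_i)$, so that \eqref{F-once} becomes
\begin{equation}
\label{G-once}
\sum f_ih_{ii1}=bE .
\end{equation}
We write $Lh_{11}$ for $u\sum f_ih_{11ii}-T\sum u_jh_{11j}$.

We first use the equation. Let $a_{ij}=uh_{ij}+\nu g_{ij}$. By \eqref{F-GW} and
\eqref{F-comm},
\begin{align*}
a_{ii11}&=uh_{ii11}+2u_1h_{ii1}+\nu k_1k_i-\sum_ju_jh_{11j}-\nu k_1^2\\
        &=uh_{11ii}-\sum_ju_jh_{11j}+2u_1h_{ii1}-k_1\kappa_i(k_1-k_i).
\end{align*}
Since $F(a_{ij})$ is constant and $F$ is concave, $\sum f_ia_{ii11}\geq0$. With
\eqref{G-once} and $\sum f_i\kappa_i=s$, this says
\begin{equation}
\label{G-eq}
Lh_{11}\geq sk_1^2-k_1P-2ub^2E .
\end{equation}

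We next use $S\geq0$. Fix $i$, and transport the frame parallelly along the
geodesic with initial velocity $e_i$ and arclength $t$. The function
\[
S(e_1+tbe_i,\,e_1+tbe_i)=S_{11}+2tbS_{1i}+t^2b^2S_{ii}
\]
is nonnegative and vanishes at $t=0$. Therefore
\[
S_{11i}=0,\qquad S_{11ii}+4bS_{1ii}+2b^2(k_1-k_i)\geq0 .
\]
By the Codazzi equation $S_{1ii}=mq_1\delta_{1i}-h_{ii1}$, and $bq_1\leq0$ by
\eqref{F-Lq}. So $S_{11ii}\geq4bh_{ii1}-2b^2(k_1-k_i)$. Multiply by $uf_i$ and
sum. Using $S_{11i}=0$ and \eqref{G-once}, we get
\begin{equation}
\label{G-max}
mLq-Lh_{11}=u\sum f_iS_{11ii}\geq2ub^2E .
\end{equation}

The sum of \eqref{G-eq} and \eqref{G-max} is
\[
mLq\geq sk_1^2-k_1P .
\]
The numbers $f_i\kappa_i$ are positive with sum $s$. So \eqref{F-Lq} and
$mq=k_1$ give
\[
mLq\leq\frac{3ms|\nabla u|^2}{u^2}-k_1P .
\]
Hence $m^2\nu^2=u^2k_1^2\leq3m(1-\nu^2)$, which is $m\leq3|Du|^2$.
\end{proof}

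\section{Existence: Proof of Theorems~\ref{th-eps} and~\ref{th-main}}
\label{sec-P}

\begin{proof}[Proof of Theorem~\ref{th-eps}]
Fix $\epsilon$ so small that Theorem~\ref{th-bdry} applies with
$C\epsilon^{1/6}\leq1$. Let $u$ be a solution of \eqref{F-eq} with
$\kappa_{\max}\leq M$. By \eqref{F-A},
$w\kappa_{\max}-1\leq u|D^2u|\leq1$ on $\partial\Omega$. So
Theorem~\ref{th-int}, Lemma~\ref{lem-grad} and \eqref{F-pinch} give
\begin{equation}
\label{P-strict}
\epsilon\leq u\leq\ell,\qquad w\leq W,\qquad
\delta<\kappa_i\leq\max\{2,\,3W^2-2\}<M .
\end{equation}
By Theorem~\ref{th-EK}, $u$ is smooth on $\ol\Omega$ and
$\|u\|_{C^{4,\alpha}}<N$, where $N$ depends on $\epsilon$ but not on $u$ or
$s$. Define
\[
\cO=\big\{u\in X_\epsilon:\;u>\epsilon/2\text{ and }\delta<\kappa_i[u]<M
\text{ on }\ol\Omega,\;\;\|u\|_{C^{4,\alpha}}<N\big\}.
\]
The jets of functions in $\ol\cO$ lie in a compact set of admissible jets. We
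have just shown that every solution in $\ol\cO$, for any $s\in[\sigma,1]$, lies
in $\cO$.

For $s=1$ the constant $\epsilon$ is a solution in $\cO$, and the linearized
operator there is $\frac\epsilon n\Delta$. There is no other solution. Indeed,
for $s=1$, \eqref{I-f4} gives $u\tr h\geq n(1-\nu)\geq0$. Thus $u$ is
subharmonic on $\Sigma$ by \eqref{F-GW}, so $u\leq\epsilon$, while
$u\geq\epsilon$ by Lemma~\ref{lem-grad}. Theorem~\ref{th-deg} now provides a
solution $u^\epsilon\in\cO$ for $s=\sigma$, and it satisfies \eqref{P-strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Write $\tau=\tau(\sigma)>0$. The functions $u^\epsilon$ are uniformly
Lipschitz, so along a sequence $\epsilon\to0$ they converge uniformly on
$\ol\Omega$ to a function $u$. For small $\rho$ and $\epsilon\leq\rho$,
\eqref{L-flat} gives $u^\epsilon\geq\tau\rho/2$ on $\{d=\rho\}$. The same bound
holds on $\{d\geq\rho\}$, because $Lu^\epsilon\leq0$. By \eqref{P-strict} and
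Theorem~\ref{th-EK}, the convergence is therefore smooth on compact subsets of
$\Omega$. So $u\in C^\infty(\Omega)$ is an admissible solution of
\eqref{I-dir}, and
\[
\delta\leq\kappa_i\leq3W^2,\qquad w\leq W,\qquad u|D^2u|\leq C,\qquad
|u-\tau d|\leq Cd^{3/2}.
\]
Its graph is closed in $\bfH^{n+1}$, hence complete. The Hessian
$D^2(u^2)=2Du\otimes Du+2uD^2u$ is bounded, so $u^2\in C^{1,1}(\ol\Omega)$.

Near $\partial\Omega$ the function $\psi=u-\tau d$ satisfies
$|\psi|\leq Cd^{3/2}$ and $|D^2\psi|\leq C/d$. Taylor's formula with step
$d^{5/4}$ gives $|D\psi|\leq Cd^{1/4}$. Hence $u\in C^1(\ol\Omega)$, and on
$\partial\Omega$ we have $Du=\tau Dd$ and $w=1/\sigma$.
\end{proof}

\section{Mean convexity: Proof of Proposition~\ref{prop-nec}}
\label{sec-N}

Let $\tau=\tau(\sigma)$. The hypothesis says that $|Du|\leq\tau$, so
$u\leq\tau d$. Together with Lemma~\ref{lem-cap} for $\epsilon=0$, this gives
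\[
0\leq Z:=\frac{\tau d-u}{d^2}\leq C .
\]
Fix $x_0\in\partial\Omega$. Let $a=\limsup_{x\to x_0}Z(x)\geq0$, and choose
$x_j\to x_0$ with $Z(x_j)\to a$. Let $B_j$ be the closed ball about $x_j$ of
radius $r_j=d(x_j)/2$. Then
\[
\theta_j:=\max_{B_j}Z-Z(x_j)+1/j\longrightarrow0,
\]
and $Z-\theta_j|x-x_j|^2/r_j^2$ attains its maximum $a_j$ over $B_j$ at an
interior point $y_j$. Moreover $a_j\to a$. Thus
\[
\phi=\tau d-d^2\big(a_j+\theta_j|x-x_j|^2/r_j^2\big)
\]
touches $u$ from below at $y_j$. At that point $r_j\leq d\leq3r_j$, so as
$j\to\infty$,
\[
D\phi=(\tau-2ad)Dd+o(d),\qquad D^2\phi=\tau D^2d-2a\,Dd\otimes Dd+o(1).
\]
Recall that $D^2d\,Dd=0$ and $\Delta d(x_0)=-(n-1)\cH(x_0)$. With $w$ and
$\gamma$ formed from $\phi$, it follows that
\begin{gather*}
1/w=\sigma+2a\tau\sigma^3d+o(d),\\
\tr(\gamma D^2\phi\,\gamma)=-(n-1)\tau\cH(x_0)-2a\sigma^2+o(1).
\end{gather*}
Also $A[\phi]=\sigma I+O(d)$, so $F(A[\phi])=\frac1n\tr A[\phi]+O(d^2)$. Since
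$A[\phi]\leq A[u]$ at $y_j$, we obtain from \eqref{F-A}
\[
\sigma\geq F(A[\phi])
 =\sigma+\frac{n-1}{n}\,\sigma\tau d\,\big(2a\sigma^2-\tau\cH(x_0)\big)+o(d).
\]
Therefore $\tau\cH(x_0)\geq2a\sigma^2\geq0$. \qed

\end{document}
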